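\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of localization for recurrent random walks in a sparse random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matzavinos, Roitershtein and Seol showed that a recurrent random walk in a sparse random environment, with gaps of tail index $\alpha\in(0,1)$ between impurities, localizes on the scale $(\log n)^{2/\alpha+o(1)}$. We give a short, self-contained proof, which also proves Sinai's original theorem. Only two facts about the walk are used: it crosses each edge alternately in the two directions, and it satisfies the Chapman--Kolmogorov equation. The proof constructs no valley, estimates no hitting time, and needs no ellipticity assumption.
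\end{abstract}

\section{Introduction: The model}\label{intro}

An \emph{environment} is a sequence $\omega=(\omega_j)_{j\in\zz}$ in $\Omega=(0,1)^\zz$. It defines a Markov chain $(X_n)_{n\geq0}$ on $\zz$ that steps from $j$ to $j+1$ with probability $\omega_j$ and to $j-1$ otherwise. We write $P_{z,\omega}$ for the \emph{quenched law} of this chain started at $z$, and $P_\omega=P_{0,\omega}$.

A \emph{sparse environment} is built from numbers $\lambda_k\in(0,1)$ and gaps $d_k\in\nn$, $k\in\zz$. Define two-sided sequences $(a_k)$ and $(S_k)$ by
\[
a_0=S_0=0,\qquad a_k-a_{k-1}=d_k,\qquad S_k-S_{k-1}=\log\xi_k,\quad\mbox{where }\ \xi_k=\frac{1-\lambda_k}{\lambda_k}.
\]
The sites $a_k$ are the \emph{impurities}. Set $\omega_{a_k}=\lambda_k$, and $\omega_j=1/2$ at all other sites. When the pairs $(\lambda_k,d_k)$ are random, with law $P$ and expectation $E_P$, we obtain the \emph{random walk in a sparse random environment} (RWSRE) of Matzavinos, Roitershtein and Seol \cite{mrs}. Our subject is their Sinai-type theorem for the recurrent regime \cite[Section~3.4]{mrs}, restated below as Theorem~\ref{sinai-thm}.

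The proof in \cite{mrs} shows that the rescaled potential converges to a Brownian motion time-changed by an inverse stable subordinator. For the localization itself it refers to adaptations of Sinai's argument \cite{sinai}. That argument has been reworked many times; see \cite{golosov,andreoletti,freire} and \cite[Section~2.5]{notes}. The shortest versions known to us first construct a valley of the potential around the origin. They then prove four estimates:
\begin{enumerate}
\item the walk reaches the bottom before it leaves the valley (gambler's ruin);
\item it does so before time $n$ (a bound on a hitting time);
\item restarted from the bottom, it stays in the valley for $n$ steps;
\item it is close to the bottom at time $n$ (comparison with the invariant measure of a reflected walk).
\end{enumerate}
There are also proofs through diffusions \cite{brox,ktt} and through the low-lying spectrum \cite{bf}.

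We do not follow the walk to the bottom of a valley. Instead we rule out every other location. Counting the crossings of an edge gives one identity for expected occupation times. It shows that the walk is unlikely to be beyond a high barrier. It also shows that, from any starting point, the walk spends little time at a site from which lower ground is easily reached. A one-line average transfers this last statement to the fixed time $n$. At most one point survives these two tests, and by compactness the walk is there. Thus the single identity replaces the four estimates, and the valley is never constructed.

We also measure position by the number of impurities passed. The limiting potential is then an ordinary Brownian motion, so no time-changed process has to be studied. The gaps enter the localization argument only through factors $n^{o(1)}$.

Several ingredients are borrowed. The crossing identity is a finite-time form of the classical relation between expected visits and voltages \cite{ds}. The averaging step is the device that Norris, Peres and Zhai \cite[Lemma~2.1]{npz} use to bound the probability of first hitting a state at a given time. Our traps are essentially the $h$-minima of Neveu and Pitman \cite{np} and the $t$-stable points of Comets and Popov \cite{cp}. Working along a convergent sequence of potentials is in the spirit of \cite{brox,ktt}. The contribution here is the way these are combined.

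Section~\ref{occ} states the estimates for a fixed environment. Section~\ref{main} states a deterministic localization result and the limit theorem. The proofs are in Section~\ref{proofs}. The Appendix justifies two remarks on the hypotheses and is not needed for the theorem.

\section{Occupation times in a fixed environment}\label{occ}

Fix any $\omega\in\Omega$. Define the resistance $r_j$ of the edge $\{j,j+1\}$ and the weight $\pi_j$ of the site $j$ by
\[
r_0=1,\qquad \frac{r_j}{r_{j-1}}=\frac{1-\omega_j}{\omega_j},\qquad \pi_j=\frac1{r_{j-1}}+\frac1{r_j}.
\]
Let $N_n(z,x)=\sum_{i=0}^{n-1}P_{z,\omega}(X_i=x)$. The next lemma contains everything we use about the walk. Empty sums are zero.

\begin{lemma}\label{occ-lemma}
Let $n\geq1$.
\begin{itemize}
\item[(a)] For all sites $z,x,y$,
\[
\frac{N_n(z,x)}{n}\leq\frac{\pi_x}{\pi_y}+\frac{\pi_x}{n}\sum_{x\wedge y\leq j<x\vee y}r_j.
\]
\item[(b)] For all $i\leq n$,
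\begin{align*}
P_\omega(X_i>m)&\leq\frac1{r_m}\Bigl(\frac n{\pi_y}+\sum_{y\leq j<0}r_j\Bigr)&&\mbox{if } m\geq0 \mbox{ and } y\leq m,\\
P_\omega(X_i\leq m)&\leq\frac1{r_m}\Bigl(\frac n{\pi_y}+\sum_{0\leq j<y}r_j\Bigr)&&\mbox{if } m<0 \mbox{ and } y>m.
\end{align*}
\item[(c)] For all finite sets $I,A\subset\zz$,
\[
P_\omega(X_n\in A)\leq\max_{i\leq n}P_\omega(X_i\notin I)+\sum_{z\in I}\sum_{x\in A}\frac{N_n(z,x)}{n}.
\]
\end{itemize}
\end{lemma}

\section{Asymptotic behavior of recurrent RWSRE}\label{main}

\subsection{Localization in a deterministic potential}\label{det}

Let $w:\rr\to\rr$ be continuous with $w(0)=0$. We write $[x,y]$ for the closed interval between $x$ and $y$, in either order.
\begin{itemize}
\item A point $x$ is a \emph{trap} if $\max_{[x,y]}w\geq w(x)+1$ for every $y$ with $w(y)<w(x)$.
\item A point $m>0$ is a \emph{barrier} if, for some $y<m$, we have $w(m)>w(y)+1$ and $w<w(m)$ on $[y,m)$. Barriers $m<0$ are defined symmetrically, with $y>m$.
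\item A point $x$ is \emph{blocked} if some barrier lies strictly between $0$ and $x$.
\end{itemize}
We call $w$ \emph{generic} if the following hold:
\begin{itemize}
\item[(G1)] $w$ is unbounded above on both half-lines;
\item[(G2)] $0$ is not a point of local extremum;
\item[(G3)] $|w(s)-w(t)|\notin\{0,1\}$ for any two distinct points of local extremum $s,t$.
\end{itemize}

\begin{lemma}\label{generic}
(a) A generic $w$ has at most one unblocked trap.

(b) A two-sided Brownian motion with positive variance is almost surely generic.
\end{lemma}

Given a sparse environment and $n\geq2$, put $L=\log n$. Let $W_n:\rr\to\rr$ interpolate linearly between the values $W_n(k/L^2)=S_k/L$, and let
\[
\phi_n(j)=k/L^2\qquad\mbox{for } a_k\leq j<a_{k+1}.
\]
For such $j$ we have $r_j=e^{S_k}$, so that
\begin{equation}\label{rj}
r_j=n^{W_n(\phi_n(j))},\qquad j\in\zz.
\end{equation}

\begin{proposition}\label{det-prop}
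For each $n$ let $\omega^{(n)}$ be a deterministic sparse environment, and form $W_n$ and $\phi_n$ from it. Suppose that $W_n$ converges locally uniformly to a generic $w$, and that
\begin{equation}\label{count}
\#\{j\in\zz:|\phi_n(j)|\leq K\}=n^{o(1)}\qquad\mbox{for every } K>0.
\end{equation}
Then $w$ has exactly one unblocked trap $b(w)$, and for every $\veps>0$,
\[
P_{\omega^{(n)}}\bigl(|\phi_n(X_n)-b(w)|>\veps\bigr)\to0.
\]
\end{proposition}

The proposition applies to every generic $w$ if we take $d_k\equiv1$ and $S_k=Lw(k/L^2)$. Hence $b(w)$ is defined for all generic $w$. It is measurable in $w$, being the limit of the medians of $X_n/L^2$ in these environments.

\subsection{The limit theorem}\label{limit}

Let $\calr_\beta$ denote the class of functions regularly varying at infinity with index $\beta$.

\begin{assume}\label{assume}\mbox{}
\begin{itemize}
\item[(A1)] The sequence $(\lambda_k)_{k\in\zz}$ is stationary. As $N\to\infty$, the process $(S_{\lfloor Nt\rfloor}/\sqrt N)_{t\geq0}$ converges weakly to a Brownian motion with variance $\sigma^2>0$.
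\item[(A2)] The gaps $d_k$ are i.i.d., and $P(d_1>t)=t^{-\alpha}h(t)$ with $\alpha\in(0,1)$ and $h$ slowly varying.
\item[(A3)] The sequences $(\lambda_k)$ and $(d_k)$ are independent.
\end{itemize}
\end{assume}

By Donsker's theorem, (A1) holds when the $\lambda_k$ are i.i.d.\ with $E_P(\log\xi_0)=0$ and $E_P(\log^2\xi_0)=\sigma^2\in(0,\infty)$.

Let $W$ be a two-sided Brownian motion with variance $\sigma^2$. Let $G$ be an independent two-sided $\alpha$-stable subordinator, with $G(0)=0$ and $E(e^{-\vartheta G(1)})=e^{-\vartheta^\alpha}$ for $\vartheta\geq0$.

\begin{theorem}\label{sinai-thm}
Let Assumption~\ref{assume} hold. There is $u\in\calr_{2/\alpha}$ for which the following is true, with $b_n(\omega)$ the smallest median of $X_n/u(\log n)$ under $P_\omega$.
\begin{itemize}
\item[(a)] For every $\veps>0$ there are sets $C_n\subset\Omega$ such that $P(C_n)\to1$ and
\[
\lim_{n\to\infty}\ \sup_{\omega\in C_n}P_\omega\Bigl(\Bigl|\frac{X_n}{u(\log n)}-b_n(\omega)\Bigr|>\veps\Bigr)=0.
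\]
\item[(b)] $b_n$ converges in distribution to $b_\infty=G(b(W))$. This limit is symmetric and has no atom at zero; in particular, it is non-degenerate.
\end{itemize}
\end{theorem}

In particular, for any $\delta>0$ we have $P(C_n)\geq1-\delta$ for all large $n$, which is the form given in \cite{mrs}.

\begin{remark}\label{hyp}
Assumption~\ref{assume} spells out the hypotheses under which the theorem is proved in \cite[Section~4.4]{mrs}. The list in \cite[Section~3.4]{mrs} prints the invariance principle for the sum over sites, but the proof uses it for the sum over impurities, as in (A1). That proof also uses (A3), and the stable limit theorem for the gaps, which their independence provides. The latter cannot simply be dropped: for gaps that are only stationary and ergodic, the conclusion can fail (Section~\ref{example}).
\end{remark}

\begin{remark}\label{pairs}
The theorem remains true without (A3) if the pairs $(\lambda_k,d_k)$ are i.i.d., $E_P(\log\xi_0)=0$ and $E_P(\log^2\xi_0)=\sigma^2$, whatever the dependence within a pair (Section~\ref{iid-pairs}).
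\end{remark}

The proof also applies verbatim to $d_k\equiv1$, with $u(t)=t^2$ and $G(t)=t$. This is Sinai's theorem. Consequently $\sigma^2b(W)$ has the law computed in \cite{kesten}.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{occ-lemma}}

Fix $z$ and put $g(j)=N_n(z,j)/\pi_j$, so that $0\leq g(j)\leq n/\pi_j$. Among the first $n$ steps, the number of jumps $j\to j+1$ minus the number of jumps $j+1\to j$ equals $\ind{X_n>j}-\ind{z>j}$. The expectations of these two numbers are $\omega_jN_n(z,j)$ and $(1-\omega_{j+1})N_n(z,j+1)$. Since $\omega_j\pi_j=(1-\omega_{j+1})\pi_{j+1}=1/r_j$, we obtain
\begin{equation}\label{cross}
g(j)-g(j+1)=r_j\bigl[P_{z,\omega}(X_n>j)-\ind{z>j}\bigr].
\end{equation}

\noindent{\bf (a)} By \eqref{cross}, $|g(j)-g(j+1)|\leq r_j$. Hence $g(x)\leq n/\pi_y+\sum_{x\wedge y\leq j<x\vee y}r_j$. Multiply by $\pi_x/n$.

\medskip\noindent{\bf (b)} The bounds increase with $n$, so it suffices to treat $i=n$. Take $z=0$. In the first case, summing \eqref{cross} over $y\leq j\leq m$ gives
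\[
\frac n{\pi_y}\geq g(y)-g(m+1)\geq r_mP_\omega(X_n>m)-\sum_{y\leq j<0}r_j.
\]
In the second case, summing over $m\leq j<y$ gives
\[
\frac n{\pi_y}\geq g(y)-g(m)\geq r_mP_\omega(X_n\leq m)-\sum_{0\leq j<y}r_j.
\]

\noindent{\bf (c)} For $0\leq i<n$, the Chapman--Kolmogorov equation gives
\[
P_\omega(X_n\in A)=\sum_{z\in\zz}P_\omega(X_{n-i}=z)P_{z,\omega}(X_i\in A)
\leq P_\omega(X_{n-i}\notin I)+\sum_{z\in I}P_{z,\omega}(X_i\in A).
\]
Average over $i$. \qed

\subsection{Proof of Lemma~\ref{generic}}

{\bf (a)} By continuity, every trap is a point of local minimum. Let $x<x'$ be traps, and let $m$ maximize $w$ on $[x,x']$. By (G3), $w(x)\neq w(x')$. The definition of a trap, applied to the higher of the two points, gives
\[
w(m)\geq1+\max\{w(x),w(x')\}.
\]
So every maximizer lies in $(x,x')$ and is a point of local maximum. By (G3), the maximizer is unique and the inequality is strict. By (G2), $m\neq0$. If $m>0$, then $m$ is a barrier (take $y=x$) and it blocks $x'$. If $m<0$, then $m$ is a barrier (take $y=x'$) and it blocks $x$.

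\medskip\noindent{\bf (b)} Properties (G1) and (G2) are the standard oscillation of Brownian motion at infinity and at zero. For (G3), fix rationals $p<q<p'<q'$. Let $e$ be the maximum or the minimum of $W$ on $[p,q]$, and let $e'$ be either of these on $[p',q']$. In
\[
e'-e=\bigl(e'-W(p')\bigr)+\bigl(W(p')-W(q)\bigr)+\bigl(W(q)-e\bigr),
\]
the middle term is a non-degenerate Gaussian independent of the other two. Hence $|e'-e|\notin\{0,1\}$ almost surely. There are countably many such pairs $e,e'$, and the values at any two distinct points of local extremum form one of them. \qed

\subsection{Proof of Proposition~\ref{det-prop}}

Write $\omega=\omega^{(n)}$. For $t\in\rr$ let $\hat t=a_{\lfloor tL^2\rfloor}$, so that $\phi_n(\hat t)\to t$. The function $\phi_n$ is nondecreasing, with steps at most $L^{-2}$. By \eqref{rj} and the continuity of $w$,
\[
r_j=n^{w(\phi_n(j))+o(1)}\qquad\mbox{and}\qquad\pi_j=n^{-w(\phi_n(j))+o(1)},
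\]
uniformly over the sites $j$ with $\phi_n(j)$ in a bounded set. By \eqref{count}, a sum over such sites is at most $n^{o(1)}$ times its largest term. Call a real number \emph{negligible} if it has an open neighborhood $J$ with $P_\omega(\phi_n(X_n)\in J)\to0$.

\medskip\noindent\emph{Blocked points are negligible.} Let $m>0$ be a barrier, with $y$ as in the definition. Lemma~\ref{occ-lemma}(b), applied to $\hat m$ and $\hat y$, gives
\[
\max_{i\leq n}P_\omega(X_i>\hat m)\leq n^{1+w(y)-w(m)+o(1)}+\ind{y<0}\,n^{\max_{[y,0]}w-w(m)+o(1)}\to0.
\]
In the same way, $\max_{i\leq n}P_\omega(X_i\leq\hat m)\to0$ for a barrier $m<0$. The claim follows.

By (G1) there are barriers $m_-<0<m_+$, namely the points nearest to the origin on each side at which $w=2$ (take $y=0$). So the set $I_n=(\hat m_-,\hat m_+]\cap\zz$ satisfies
\begin{equation}\label{box}
|I_n|=n^{o(1)}\qquad\mbox{and}\qquad\max_{i\leq n}P_\omega(X_i\notin I_n)\to0.
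\end{equation}

\noindent\emph{Points that are not traps are negligible.} Suppose that $x$ is not a trap. By continuity there are $y\in\rr$, $\gamma>0$ and a bounded open interval $J\ni x$ such that
\[
w(y)-w(t)\leq-\gamma\qquad\mbox{and}\qquad\max_{[t,y]}w-w(t)-1\leq-\gamma\qquad\mbox{for all } t\in J.
\]
Let $A_n=\{j:\phi_n(j)\in J\}$. Apply Lemma~\ref{occ-lemma}(a) to the sites $j\in A_n$ and $\hat y$. The two inequalities above bound its two terms, and give $N_n(z,j)/n\leq n^{-\gamma+o(1)}$ uniformly in $z\in\zz$ and $j\in A_n$. Lemma~\ref{occ-lemma}(c) and \eqref{box} now yield
\[
P_\omega(X_n\in A_n)\leq o(1)+|I_n|\,|A_n|\,n^{-\gamma+o(1)}\to0.
\]

\noindent\emph{Conclusion.} Let $U$ be any open set containing all unblocked traps. The compact set $[m_--1,m_++1]\setminus U$ consists of negligible points, so it is covered by finitely many of their neighborhoods $J$. Together with \eqref{box}, this gives $P_\omega(\phi_n(X_n)\in U)\to1$. In particular $U$ cannot be empty, so an unblocked trap exists. It is unique by Lemma~\ref{generic}(a). Taking $U=(b(w)-\veps,b(w)+\veps)$ finishes the proof. \qed

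\subsection{Proof of Theorem~\ref{sinai-thm}}\label{sinai-proof}

By (A2) and the stable limit theorem \cite[Section~XIII.6]{feller}, there is $v\in\calr_{1/\alpha}$ such that $a_{\lfloor s\rfloor}/v(s)\Rightarrow G(1)$ as $s\to\infty$. Put
\[
u(t)=v(t^2)\qquad\mbox{and}\qquad G_n(t)=a_{\lfloor tL^2\rfloor}/u(L).
\]
Then $u\in\calr_{2/\alpha}$. Since the gaps are i.i.d., the finite-dimensional distributions of $G_n$ converge to those of $G$. Stationarity lets us shift any bounded interval into $[0,\infty)$, so (A1) gives $W_n\Rightarrow W$ in $C(\rr)$ with the topology of locally uniform convergence. By (A3),
\begin{equation}\label{joint}
\bigl(W_n,(G_n(t))_{t\in\qq}\bigr)\Rightarrow\bigl(W,(G(t))_{t\in\qq}\bigr)\qquad\mbox{in } C(\rr)\times\rr^\qq.
\end{equation}

Skorokhod's representation theorem \cite[Theorem~6.7]{billingsley} states that a weakly convergent sequence in a separable metric space can be realized on one probability space so that it converges almost surely. The left-hand side of \eqref{joint} determines the environment. We therefore obtain environments $\omega^{(n)}$, each with law $P$, for which the convergence in \eqref{joint} is almost sure.

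Almost surely, $W$ is generic. Moreover, $G$ is almost surely continuous at $b=b(W)$, because $G$ is independent of $W$ and has no fixed discontinuities. Fix such a realization. The number of sites in \eqref{count} is $O(u(\log n))=n^{o(1)}$, so Proposition~\ref{det-prop} applies. It shows that for rationals $s<b<t$,
\[
P_{\omega^{(n)}}\Bigl(G_n(s)\leq\frac{X_n}{u(\log n)}\leq G_n(t)\Bigr)\to1.
\]
Here $G_n(s)\to G(s)$ and $G_n(t)\to G(t)$. Letting $s\uparrow b$ and $t\downarrow b$, we see that the quenched law of $X_n/u(\log n)$ converges to the point mass at $G(b)$. Hence, almost surely,
\[
b_n(\omega^{(n)})\to G(b)\quad\mbox{and}\quad q_n(\omega^{(n)})\to0,\quad\mbox{where }\
q_n(\omega)=P_\omega\Bigl(\Bigl|\frac{X_n}{u(\log n)}-b_n(\omega)\Bigr|>\veps\Bigr).
\]
Each $\omega^{(n)}$ has law $P$, so $b_n\Rightarrow G(b)$ and $E_P(q_n)\to0$. By Markov's inequality, part (a) holds with $C_n=\{q_n\leq\sqrt{E_P(q_n)}\}$.

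Finally, $b$ is a point of local minimum of $W$, so $b\neq0$ by (G2). The law of $b$ is symmetric, because reflecting $w$ reflects $b(w)$. By scaling, $G(b)$ has the law of $\mbox{\rm sign}(b)\,|b|^{1/\alpha}G(1)$, and $G(1)>0$. This proves (b). \qed

\section{Appendix}

\subsection{An example for Remark~\ref{hyp}}\label{example}

Cut the index set $\zz$ into blocks by a stationary renewal process whose block length $\ell$ has law $P(\ell=i)=ci^{-3}$, $i\geq1$. Let $d_k$ be the square of the length of the block containing $k$. Then $(d_k)$ is stationary and ergodic. The block containing a given index has length $i$ with probability proportional to $i^{-2}$. Hence $P(d_1>t)\sim c't^{-1/2}$, and $\alpha=1/2$.

A block of length $\ell$ contributes $\ell^3$ to the sum of the gaps, and $E_P\bigl((\ell^3)^{4/7}\bigr)<\infty$. The interval $[-K,K]$ meets the block of the origin and at most $K$ others on each side. By the Marcinkiewicz--Zygmund strong law, $a_K-a_{-K}=o(K^{7/4})$ almost surely.

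Take $(\lambda_k)$ i.i.d., independent of the gaps, and satisfying (A1). Fix the gaps and apply Skorokhod's representation to $W_n$ alone. Proposition~\ref{det-prop} shows that $\phi_n(X_n)$ is tight, so $X_n/(\log n)^{7/2}\to0$ in probability. Thus $X_n/u(\log n)\to0$ in probability for every $u\in\calr_{2/\alpha}=\calr_4$, and no non-degenerate limit is possible.

\subsection{Proof of Remark~\ref{pairs}}\label{iid-pairs}

Condition (A3) was used only to obtain \eqref{joint}. For i.i.d.\ pairs, $W_n$ is tight and increments over disjoint sets of indices are independent. It therefore suffices to show that $S_N/\sqrt N$ and $a_N/v(N)$ are asymptotically independent. For $\theta\in\rr$ and $\vartheta\geq0$, put
\[
f_1=e^{\mathrm i\theta\log\xi_0/\sqrt N}-1\qquad\mbox{and}\qquad f_2=e^{-\vartheta d_0/v(N)}-1.
\]
The joint Fourier--Laplace transform equals $\bigl(1+E_P(f_1)+E_P(f_2)+E_P(f_1f_2)\bigr)^N$. We have $NE_P(f_1)\to-\sigma^2\theta^2/2$ and $NE_P(f_2)\to-\vartheta^\alpha$. For every $\veps>0$,
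\[
N|E_P(f_1f_2)|\leq|\theta|\veps\,NE_P|f_2|+2NP\bigl(|\log\xi_0|>\veps\sqrt N\bigr)\to|\theta|\veps\vartheta^\alpha.
\]
Hence $NE_P(f_1f_2)\to0$, and the limiting transform factorizes. \qed

\end{document}
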